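# A short proof of the almost sure KPZ relation for space-filling SLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gwynne, Holden and Miller which relates the Hausdorff dimension of a planar set to that of its time set under space-filling SLE parametrized by Liouville area. The proof uses no quantitative SLE estimate and no thick points. We show that segments of the curve contain large discs by compactness and a Peierls argument. The dimension formula then follows from one covering estimate and one energy estimate.

## 1. Introduction

Fix $\kappa'>4$, put $\gamma=4/\sqrt{\kappa'}\in(0,2)$, and let
$$\xi(q)=\Big(2+\frac{\gamma^2}{2}\Big)q-\frac{\gamma^2}{2}q^2 .$$
The function $\xi$ is an increasing homeomorphism from $[0,1]$ onto $[0,2]$. We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=0$.

**Theorem 1** ([GHM, Theorem 1.1]). *Let $(\mathbb C,h,0,\infty)$ be a $\gamma$-quantum cone in the circle average embedding. Let $\eta$ be an independent whole-plane space-filling $\mathrm{SLE}_{\kappa'}$ from $\infty$ to $\infty$, parametrized by the quantum area $\mu_h$, with $\eta(0)=0$. Let $X\subset\mathbb C$ be a random Borel set independent of $h$. Almost surely, for every $\hat X\subset\mathbb R$ with $\eta(\hat X)=X$,*
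$$\dim X=\xi(\dim\hat X).$$

The set $X$ may depend on $\eta$, and $\hat X$ may depend on everything.

### Previous work

Rigorous KPZ formulas go back to Duplantier and Sheffield [DS], Benjamini and Schramm [BS], and Rhodes and Vargas [RV1]. A short proof for Gaussian multiplicative chaos is in [BJRV]. The planar versions measure a set by the quantum mass of Euclidean balls or squares covering it. They do not give Theorem 1, where the covering sets are segments of $\eta$.

The only earlier proof of Theorem 1 that I know is [GHM, Sections 3–5]. It combines three groups of results.

1. A segment of $\eta$ of diameter $r$ contains a disc of radius $r^{1+o(1)}$. The proof conditions on the past of the curve, uniformizes its complement, and steers flow lines. A separate estimate on flow-line pockets then handles all segments at once.
2. Continuity estimates for circle averages give a uniform lower bound for the quantum mass of a disc in terms of a nearby circle average.
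3. A two-point estimate for "perfect" thick points gives the dimension of the set of thick points in an arbitrary Borel set.

The first result was made uniform in $\kappa'$ in [AM] and sharpened in [HY]. Both papers build on the method of [GHM].

### What is new

The contribution here is the proof.

* **The disc estimate follows from continuity and locality** (Section 3). By compactness, the passages of $\eta$ through the middle of a given disc are all likely to contain a disc of a small fixed relative size. This is a local event for the underlying free field. A Gaussian decoupling inequality and a Peierls argument finish the proof. We never condition on the curve or use its Loewner description.
* **One energy estimate replaces items 2 and 3** (Section 4). Its kernel is built from the least mass of a disc of radius $|x-y|^{1+\varepsilon}$ near $x$. This mass bounds from below the time $\eta$ needs to travel from $x$ to $y$. The only moment bounds needed for the quantum area are of orders $1$ and $-1$.

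The energy argument follows the scheme of [BS], including their observation that the energy bound itself prevents the random Frostman measure from degenerating. The Gaussian change of measure is used as in [BJRV]. Locality of space-filling SLE is known; see [GMS]. Lemma 2 is in the spirit of the near-independence lemmas of [MQ] and [GM]. We use no result of [GHM] and no earlier KPZ formula.

## 2. Standard facts

Discs $B=B(x,r)$ are open unless stated otherwise, $\lambda B=B(x,\lambda r)$, and $\mathbb D=B(0,1)$. We write $\eta[s,t]$ for the image of the closed interval with endpoints $s,t$, in either order. A set *carries* a probability measure if it has full measure. Constants $C$ may change from line to line.

**The curve.** We use the following parts of the construction of $\eta$; see [MS, Section 1.2] and [DMS, Section 1.4.1]. The curve is built from a whole-plane Gaussian free field (GFF) $g$ modulo $2\pi\chi$, where $\chi=\sqrt{\kappa'}/2-2/\sqrt{\kappa'}$. For a disc $B$, let $\mathcal F_B$ be the completed $\sigma$-algebra generated by $g|_B$ modulo $2\pi\chi$.

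**(S1)** Almost surely, $\eta:\mathbb R\to\mathbb C$ is continuous and onto, and $|\eta(t)|\to\infty$ as $|t|\to\infty$. Each $z\in\mathbb Q^2$ is visited at exactly one time $\tau_z$, and these times are dense. The law of $\eta$ modulo parametrization is invariant under translations and dilations.

**(S2)** From each $z\in\mathbb Q^2$ start two flow lines $\eta_z^L,\eta_z^R$ of $g$. They are local sets determined by $g$ [MS, Theorems 1.1 and 1.2]. Thus, when stopped on leaving a disc $B\ni z$, they are $\mathcal F_B$-measurable.

**(S3)** For distinct $z,w\in\mathbb Q^2$, the lines $\eta_z^L,\eta_w^L$ merge, and so do $\eta_z^R,\eta_w^R$. The union $\Gamma_{z,w}$ of the four lines, stopped at the merging points, bounds the segment between $z$ and $w$:
$$\partial\big(\eta[\tau_z,\tau_w]\big)\subset\Gamma_{z,w}\subset\eta[\tau_z,\tau_w].$$

**The measure.** Let $\Phi$ be a whole-plane GFF with mean zero on the unit circle, and let $\Phi_\delta(x)$ be its average on $\partial B(x,\delta)$. The covariance of $\Phi$ is $\log\frac{(|x|\vee1)(|z|\vee 1)}{|x-z|}$. Hence, uniformly on bounded sets and for $0<\delta\le1$,
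$$G_\delta(x,z):=\operatorname{Cov}(\Phi_\delta(x),\Phi(z))=-\log(|x-z|\vee\delta)+O(1).\tag{1}$$
Averaging over a circle gives the same estimate for $\operatorname{Cov}(\Phi_\delta(x),\Phi_\delta(z))$.

**(G1)** The limit $\mu=\mu_\Phi=\lim_{\delta\to0}\delta^{\gamma^2/2}e^{\gamma\Phi_\delta(z)}dz$ is a Radon measure without atoms, and $\mu_{\Phi+f}=e^{\gamma f}\mu_\Phi$ for continuous $f$. Both $\mu(\mathbb D)$ and $\mu(\mathbb D)^{-1}$ have finite expectation. See [DS] and [RV2, Section 2]; for negative moments, see also [GHSS].

**(G2)** By definition [DMS, Section 4.3], $h$ is the lateral part of a whole-plane GFF plus a radial function that is continuous on $\mathbb C\setminus\{0\}$. Replace that function by a two-sided Brownian motion in the variable $-\log|z|$, independent of everything else. The result has the law of $\Phi$. We use this coupling. Then $X$ is independent of $\Phi$, and $d\mu_h/d\mu$ is positive and continuous on $\mathbb C\setminus\{0\}$.

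**General tools.** We use the Markov property of the GFF and the Cameron–Martin formula. We also use Frostman's lemma [Ma, Chapter 8]: if $E$ is Borel and $0<d<\dim E$, then a compact subset of $E$ carries a probability measure $\nu$ with $\nu(B(x,r))\le Cr^d$ and $\iint|x-y|^{-d}\,d\nu\,d\nu<\infty$.

## 3. Segments of the curve contain discs

**Lemma 2** (Decoupling). *There are $C_0,c_0>0$, depending only on $\chi$, with the following property. If the discs $3B_1,\dots,3B_N$ have disjoint closures and $A_i\in\mathcal F_{B_i}$, then*
$$\mathbb P(A_1\cap\dots\cap A_N)\le\prod_{i=1}^N\big(C_0\,\mathbb P(A_i)^{c_0}\big).$$

*Proof.* Take the representative of $g$ whose average on a fixed circle surrounding all the $3B_i$ lies in $[0,2\pi\chi)$. This average is uniform and independent of $g$ modulo constants. The Markov property gives $g=f+\sum_i g_i$. Here $f$ is harmonic in each $3B_i$, the field $g_i$ is a zero-boundary GFF in $3B_i$, and $f,g_1,\dots,g_N$ are independent.

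Regard $A_i$ as a Borel set of fields on $B_i$ that is invariant under adding $2\pi\chi$. For $u$ harmonic in $3B_i$, put
$$p_i(u)=\mathbb P\big((g_i+u)|_{B_i}\in A_i\big),\qquad \mathcal D_i(u)=\frac1{2\pi}\int_{2B_i}|\nabla u|^2 .$$
Then $\mathbb P(A_i)=\mathbb E\,p_i(f)$ and $\mathbb P(\bigcap_i A_i)=\mathbb E\prod_i p_i(f)$.

*Step 1: the total energy.* The number $b=\mathbb E\,\mathcal D_i(f)$ is finite by Fernique's theorem. It is universal, by translation and scale invariance.

Harmonic replacement decreases Dirichlet energy, and the discs $2B_i$ are disjoint. So the linear map $g\mapsto(\nabla f|_{2B_i})_{i\le N}$ is a contraction from the Dirichlet space to $\bigoplus_i L^2(2B_i,dz/2\pi)$. Its singular value decomposition shows that $\sum_i\mathcal D_i(f)$ has the law of $\sum_k\lambda_k\zeta_k^2$. Here the $\zeta_k$ are independent standard Gaussians, $0\le\lambda_k\le1$, and $\sum_k\lambda_k=Nb$. Therefore
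$$\mathbb E\exp\Big(\tfrac14\sum_i\mathcal D_i(f)\Big)=\prod_k(1-\lambda_k/2)^{-1/2}\le e^{Nb/2}.\tag{2}$$

*Step 2: one disc.* Let $u,v$ be harmonic in $3B_i$. Adding a multiple of $2\pi\chi$ to $u$ changes neither $p_i(u)$ nor $\nabla u$. So we may assume that $|u-v|\le2\pi\chi$ at the centre. The value of $u-v$ there is its mean over $2B_i$.

Let $\phi$ be a rescaled copy of a fixed smooth cutoff, equal to $1$ on $B_i$ and supported in $2B_i$. By the Poincaré inequality, $\psi=\phi\cdot(u-v)$ satisfies $\mathcal D_i(\psi)\le C+C\mathcal D_i(u-v)$. By Cameron–Martin, the density of $g_i+\psi$ with respect to $g_i$ has second moment $e^{\mathcal D_i(\psi)}$. Since $u=v+\psi$ on $B_i$, Cauchy–Schwarz gives
$$p_i(u)\le p_i(v)^{1/2}\exp\big(C+C\mathcal D_i(u-v)\big).$$

By Markov's inequality, some realization $v$ of $f$ satisfies both $p_i(v)\le3\mathbb P(A_i)$ and $\mathcal D_i(v)\le3b$. With this $v$ we obtain a constant $C_1=C_1(\chi)\ge1$ such that
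$$p_i(u)\le\mathbb P(A_i)^{1/2}\exp\big(C_1+C_1\mathcal D_i(u)\big)\quad\text{for all }u .$$
Put $\beta=1/(4C_1)$. Since $p_i\le1$,
$$p_i(f)\le p_i(f)^\beta\le e^{1/4}\,\mathbb P(A_i)^{\beta/2}\,e^{\mathcal D_i(f)/4}.$$
Multiply over $i$, take expectations, and apply (2). ∎

An *excursion* in a disc $B$ is a set $\eta(\overline J)$, where $J$ is a connected component of $\eta^{-1}(B)$. By (S1), $J$ is a bounded open interval. Call a disc $B$ of radius $\rho$ *$a$-bad* if some excursion in $B$ meets $\frac12B$ but contains no disc of radius $a\rho$.

**Lemma 3.** *The event that $B$ is $a$-bad belongs to $\mathcal F_B$. Its probability $\theta(a)$ does not depend on $B$, and $\theta(a)\to0$ as $a\to0$.*

*Proof.* Let $z,w\in B\cap\mathbb Q^2$ be distinct. A compact set whose boundary lies in a disc lies in that disc. So, by (S3), $\eta[\tau_z,\tau_w]\subset B$ if and only if both pairs of flow lines merge before leaving $B$. By (S2), this event belongs to $\mathcal F_B$.

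The condition $\eta[\tau_z,\tau_w]\subset B$ defines an equivalence relation on $B\cap\mathbb Q^2$. Since the times $\tau_z$ are dense, the excursions are exactly the closures of its classes. This proves the first claim. The second follows from the invariance in (S1).

Every excursion $\eta(\overline J)$ has nonempty interior. Indeed, choose $\tau_z\in J$. By (S1), the set $\eta(\mathbb R\setminus J)$ is closed and misses $z$, and its complement lies in $\eta(J)$. Moreover, the compact set $\eta^{-1}(\overline{\frac12B})$ is covered by the disjoint open intervals $J$, so it meets only finitely many of them. Hence almost surely $B$ is not $a$-bad for all small enough $a$. ∎

**Proposition 4.** *There is $c=c(\kappa')>0$ such that almost surely the following holds. For every $R$ there is $r_0>0$ such that, whenever $0<r\le r_0$, $|\eta(s)|\le R$ and $|\eta(t)-\eta(s)|\ge r$, the set $\eta[s,t]\cap\overline B(\eta(s),r)$ contains a disc of radius $cr/\log(1/r)$.*

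*Proof.* Fix $a$ so small that $C_0\theta(a)^{c_0}\le64^{-169}$. For $n\ge1$ put $\delta=2^{-n}$. Call a site $v\in\delta\mathbb Z^2$ bad if $B(v,2\delta)$ is $a$-bad. A *path* is a sequence of distinct sites in which consecutive sites are at $\ell^\infty$-distance $\delta$.

Among the $n$ sites of a path, at least $n/169$ are congruent modulo $13\delta\mathbb Z^2$. Their discs $B(v,6\delta)$ have disjoint closures. By Lemmas 2 and 3, all $n$ sites are bad with probability at most $64^{-n}$. There are $O_R(4^n8^n)$ paths of $n$ sites starting in $B(0,R+1)$. By Borel–Cantelli, almost surely, for every integer $R$ and all large $n$, each of these paths has a site that is not bad.

Now take $r$ small, and let $n\ge1$ be least with $10n2^{-n}\le r$. Then $\delta\asymp r/\log(1/r)$. Put $x=\eta(s)$. By moving $t$ towards $s$, we may assume that $\eta[s,t]\subset\overline B(x,r)$ and that $y=\eta(t)$ satisfies $|y-x|=r$.

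Consider the strip perpendicular to the line segment $[x,y]$ that meets it in its middle third. Some piece $P$ of the curve $\eta[s,t]$ crosses this strip and stays inside it. Thus $P$ has diameter at least $r/3$, and lies at distance at least $r/3>3\delta$ from both $x$ and $y$.

Take the sites whose closed squares of side $\delta$ meet $P$. They form a path-connected set of $\ell^\infty$-diameter at least $r/(3\sqrt2)-\delta\ge n\delta$. This set contains a path of $n$ sites, and hence a site $v$ that is not bad.

The piece $P$ meets $B(v,\delta)$, and so $x,y\notin B(v,2\delta)$. Therefore $\eta[s,t]$ contains an entire excursion in $B(v,2\delta)$ that meets $B(v,\delta)$. This excursion contains a disc of radius $2a\delta$. ∎

We will only use that, for fixed $\varepsilon>0$ and small $r$, the set in Proposition 4 contains a closed disc of radius $r^{1+\varepsilon}$.

## 4. Two estimates for the Liouville measure

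This section does not involve the curve. Constants are uniform for points in a fixed bounded set. We use Cameron–Martin in the following form: weighting by $e^{\alpha\Phi_\delta(x)}/\mathbb E e^{\alpha\Phi_\delta(x)}$ shifts $\Phi$ by $\alpha G_\delta(x,\cdot)$, and similarly for a sum of two circle averages.

**Lemma 5.** *For $p\in[-1,1]$ and $0<r\le1$, we have $\mathbb E\,\mu(B(x,r))^p\le Cr^{\xi(p)}$.*

*Proof.* The field $\Phi'=\Phi(x+r\,\cdot)-\Phi_r(x)$ has the law of $\Phi$. A change of variables in the definition of $\mu$ gives
$$\mu(B(x,r))=r^{2+\gamma^2/2}\,e^{\gamma\Phi_r(x)}\,\mu_{\Phi'}(\mathbb D).$$
By (1), $\mathbb E e^{p\gamma\Phi_r(x)}\asymp r^{-p^2\gamma^2/2}$. Weighting by this exponential shifts $\Phi$ by $p\gamma\log(1/r)+O(1)$ on $\overline B(x,r)$. It therefore shifts $\Phi'$ by $O(1)$ on $\mathbb D$. Hence
$$\mathbb E\,\mu(B(x,r))^p\le Cr^{\xi(p)}\,\mathbb E\,\mu(\mathbb D)^p,$$
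and the last expectation is finite by (G1). ∎

Fix $q,\varepsilon\in(0,1)$. For $x\in\mathbb C$ and $0\le r\le1$, define
$$m(x,r)=\inf_{|u|\le1}\mu\big(\overline B(x+ru,\,r^{1+\varepsilon})\big).$$
The mass of a closed disc is upper semicontinuous in its centre and radius. So $m$, an infimum of upper semicontinuous functions, is upper semicontinuous. Also $m(x,0)=0$, since $\mu$ has no atoms.

For $r>0$, each disc in the infimum contains a disc of radius $\frac12r^{1+\varepsilon}$ centred at one of the $O(r^{-2\varepsilon})$ points of $\frac12r^{1+\varepsilon}\mathbb Z^2\cap B(x,2r)$. Bound a maximum by a sum, and use Lemma 5 and $\xi(-q)\ge-6$. This gives
$$\mathbb E\,m(x,r)^{-q}\le Cr^{-2\varepsilon+(1+\varepsilon)\xi(-q)}\le Cr^{\xi(-q)-8\varepsilon}.\tag{3}$$

**Proposition 6.** *Let $X$ be a deterministic Borel subset of a closed disc $D$ of diameter at most $1$.*

**(a)** *If $\dim X<\xi(q)-2\varepsilon$, then almost surely $X$ carries no probability measure $\sigma$ such that, for some $C<\infty$,*
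$$\sigma(B)\le Cr^{-2\varepsilon}\mu(2B)^q\tag{4}$$
*for all discs $B$ with rational centre and sufficiently small rational radius $r$.*

**(b)** *If $\dim X>\xi(q)+8\varepsilon$, then almost surely $X$ carries a probability measure $\sigma$ with*
$$\mathcal E(\sigma):=\iint m(x,|x-y|)^{-q}\,d\sigma(x)\,d\sigma(y)<\infty .$$

Measurability of these events is addressed in Remark 7.

*Proof of (a).* For each $k\ge1$, choose a deterministic cover of $X$ by rational discs $B_{kj}$ meeting $X$, with radii $r_{kj}\le1/(2k)$ and $\sum_jr_{kj}^{\xi(q)-2\varepsilon}\le2^{-k}$. By Lemma 5, the sum
$$S_k=\sum_jr_{kj}^{-2\varepsilon}\mu(2B_{kj})^q$$
has expectation $O(2^{-k})$. So $S_k\to0$ almost surely. A measure satisfying (4) would give $1\le\sum_j\sigma(B_{kj})\le CS_k$ for all large $k$, which is impossible. ∎

*Proof of (b).* Put $d=\xi(q)+8\varepsilon$. By Frostman's lemma, a compact set $K\subset X$ carries a probability measure $\nu$ with $\iint|x-y|^{-d}\,d\nu\,d\nu<\infty$. Put $\alpha=q\gamma$. For $0<\delta\le1$, set
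$$W_\delta(x)=\frac{e^{\alpha\Phi_\delta(x)}}{\mathbb E e^{\alpha\Phi_\delta(x)}},\qquad Z_\delta=\int W_\delta\,d\nu,\qquad \sigma_\delta=\frac{W_\delta\,\nu}{Z_\delta},$$
$$\mathcal E_\delta=\iint m(x,|x-y|\vee\delta)^{-q}\,d\sigma_\delta(x)\,d\sigma_\delta(y).$$

*Step 1: the energy bound.* Fix $x,y\in K$ and let $r=|x-y|\vee\delta$. By (1), $\mathbb E[W_\delta(x)W_\delta(y)]\le Cr^{-\alpha^2}$. Weighting by $W_\delta(x)W_\delta(y)$ shifts $\Phi$ by $\alpha G_\delta(x,\cdot)+\alpha G_\delta(y,\cdot)$.

On $\overline B(x,2r)$, which contains all the discs defining $m(x,r)$, this shift is at least $2\alpha\log(1/r)-C$. So it multiplies $m(x,r)^{-q}$ by at most $Cr^{2\alpha\gamma q}=Cr^{2\alpha^2}$. By (3) and the identity $\alpha^2+\xi(-q)=-\xi(q)$,
$$\mathbb E\big[W_\delta(x)W_\delta(y)\,m(x,r)^{-q}\big]\le Cr^{-\alpha^2}\,r^{2\alpha^2}\,r^{\xi(-q)-8\varepsilon}=Cr^{-d}\le C|x-y|^{-d}.$$
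Integrating against $\nu\otimes\nu$ gives $\mathbb E[Z_\delta^2\mathcal E_\delta]\le C_2$, with $C_2$ independent of $\delta$.

*Step 2: positive probability.* By Cauchy–Schwarz,
$$1=(\mathbb EZ_\delta)^2\le\mathbb E[Z_\delta^2\mathcal E_\delta]\;\mathbb E[1/\mathcal E_\delta]\le C_2\,\mathbb E[1/\mathcal E_\delta].$$
Let $D'$ be the closed $2$-neighbourhood of $D$. Since $m\le\mu(D')$ on $D\times[0,1]$, we have $1/\mathcal E_\delta\le\mu(D')^q$, which is integrable. The reverse Fatou lemma gives
$$\mathbb E\Big[\limsup_{n\to\infty}1/\mathcal E_{1/n}\Big]\ge1/C_2 .$$
So with positive probability, $\mathcal E_{1/n}$ is bounded along a subsequence.

On this event, pass to a further subsequence along which $\sigma_{1/n}$ converges weakly to a probability measure $\sigma$ on $K$. The function $(x,y,\delta)\mapsto m(x,|x-y|\vee\delta)^{-q}$ is nonnegative and lower semicontinuous on $K\times K\times[0,1]$. By the portmanteau theorem, along this subsequence,
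$$\mathcal E(\sigma)\le\liminf\mathcal E_{1/n}<\infty .$$

*Step 3: probability one.* Write $\Phi=\sum_k\zeta_k\varphi_k$, with smooth deterministic $\varphi_k$ and independent standard Gaussians $\zeta_k$. Changing finitely many $\zeta_k$ multiplies $\mu$ by a positive continuous function. On $D\times[0,1]$, this changes $m$ by a factor bounded away from $0$ and $\infty$. So the event in (b) is a tail event, and Kolmogorov's zero–one law applies. ∎

**Remark 7** (Random sets). By conditioning on $X$, both implications of Proposition 6 hold almost surely for a random Borel set $X\subset D$ independent of $\Phi$.

To justify this use of Fubini's theorem, write $X=\{z:(Y,z)\in A\}$, where $A$ is a Borel set and $Y$ is a random variable independent of $\Phi$. Each conclusion asserts or denies the existence of a measure $\sigma$ such that $(Y,\mu,\sigma)$ satisfies a Borel condition. Projections of Borel sets are universally measurable, so the conclusions are measurable in $(Y,\mu)$. Frostman's characterization of dimension shows in the same way that $\dim X$ is measurable.

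## 5. Proof of Theorem 1

Cover $\mathbb C\setminus\{0\}$ by countably many closed discs $D$ of diameter at most $1$ that do not contain $0$. Work on the almost sure event on which (S1) and Proposition 4 hold, and Proposition 6 holds for every $X\cap D$ and all rational $q,\varepsilon\in(0,1)$. This event does not depend on $\hat X$, and the rest of the proof is deterministic.

Let $\eta(\hat X)=X$. Then $\eta(\hat X\cap\eta^{-1}(D))=X\cap D$ for each $D$, and $\eta^{-1}(0)=\{0\}$. Dimension is countably stable, and $\xi$ is continuous and increasing on $[0,1]$. So we may assume that $X$ lies in one disc $D$. By (G2), there is $M<\infty$ with
$$M^{-1}\mu\le\mu_h\le M\mu\quad\text{on a neighbourhood of }D .$$

**Proof that $\dim X\ge\xi(\dim\hat X)$.** We may assume $\dim\hat X>0$. Take rational $q,\varepsilon\in(0,1)$ with $q<\dim\hat X$. By Frostman's lemma, the Borel set $\eta^{-1}(X)\supset\hat X$ carries a probability measure $\nu$ with $\nu(I)\le C|I|^q$ for all intervals $I$. Its image $\sigma=\eta_*\nu$ is carried by $X$.

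Let $B$ be a disc of small radius $r$ that meets $D$. Consider the components $J$ of $\eta^{-1}(2B)$ that meet $\eta^{-1}(B)$. Each has length
$$|J|\le\mu_h(2B)\le M\mu(2B).$$
During $\overline J$ the curve travels from $B$ to $\partial(2B)$. By Proposition 4, $\eta(J)\subset 2B$ therefore contains an open disc of radius $r^{1+\varepsilon}$. These discs are disjoint for different $J$, because rational points are visited only once. Comparing areas, there are at most $4r^{-2\varepsilon}$ such components. Thus
$$\sigma(B)\le4CM^q\,r^{-2\varepsilon}\mu(2B)^q .$$
The same bound is trivial if $B$ misses $D$. So (4) holds, and Proposition 6(a) gives $\dim X\ge\xi(q)-2\varepsilon$. Let $\varepsilon\downarrow0$ and $q\uparrow\dim\hat X$.

**Proof that $\dim X\le\xi(\dim\hat X)$.** We may assume $\dim X>0$. Take rational $q,\varepsilon\in(0,1)$ with $\xi(q)+8\varepsilon<\dim X$, and let $\sigma$ be given by Proposition 6(b). We claim that for some $L<\infty$,
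$$m\big(\eta(s),|\eta(s)-\eta(t)|\big)\le L|s-t|\qquad\text{for all }s,t\in\eta^{-1}(D).\tag{5}$$

Put $r=|\eta(s)-\eta(t)|$. If $r=0$, the left side vanishes. If $r$ is small and positive, Proposition 4 shows that $\eta[s,t]$ contains one of the discs defining $m(\eta(s),r)$. The $\mu$-mass of this disc is at most $M\mu_h(\eta[s,t])=M|s-t|$. For the remaining values of $r$, the left side is bounded, and $|s-t|$ is bounded below by uniform continuity of $\eta$ on the compact set $\eta^{-1}(D)$. This proves (5).

Let $(I_j)$ be any countable cover of $\hat X$ by compact intervals of positive length. Partition $X$ into Borel sets $X_j\subset\eta(I_j)$. By (5), $m(x,|x-y|)\le L|I_j|$ for all $x,y\in X_j$. By Cauchy–Schwarz,
$$1=\Big(\sum_j\sigma(X_j)\Big)^2\le\Big(\sum_j|I_j|^q\Big)\Big(\sum_j\frac{\sigma(X_j)^2}{|I_j|^q}\Big)\le L^q\,\mathcal E(\sigma)\sum_j|I_j|^q .$$
So $\sum_j|I_j|^q$ is bounded below by a positive number independent of the cover. Hence $\dim\hat X\ge q$. We can take $q$ arbitrarily close to $\xi^{-1}(\dim X)$, which completes the proof. ∎
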